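\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand\Pr{\mathbb P}
\newcommand\E{\mathbb E}
\newcommand\eps{\varepsilon}
\newcommand\la{\lambda}
\newcommand\Bin{\operatorname{Bin}}
\newcommand\red{^{\mathrm{red}}}
\newcommand\one{\mathbf 1}

\begin{document}

\title{The largest joint component in a binomial random multilayer graph at arbitrary edge densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Superpose $r$ independent binomial random graphs on $n$ vertices. A joint component is a maximal vertex set that induces a connected graph in every layer. Jerrum and Makai found the size of the largest one up to $o(n)$, for two layers whose average degrees are constant and lie off a critical curve. We treat any fixed number of layers and arbitrary edge probabilities. When the sparsest layer is supercritical, even barely, one formula gives the distribution function of the size up to a uniform error $o(1)$. When that layer is critical we find the scaling limit, and when it is subcritical we obtain the size from a variational formula. The discontinuous phase transition continues into the subcritical phase of the sparsest layer, and for two layers it ends at an average degree of about $0.58$. The proofs rest on an exact description of the joint component of a vertex by parking functions.
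\end{abstract}

\maketitle

\section{Introduction}

A multilayer network is a family of graphs on one vertex set. In models of interdependent infrastructure, a group of vertices can function only if it is connected in every layer without help from outside. We consider the basic random model of this situation. Fix $r\ge2$, and let the layers be independent binomial random graphs $G(n,p_1),\dots,G(n,p_r)$ on $[n]$, where $0<p_1\le\dots\le p_r\le1$ may depend on $n$. Write $\la_i=np_i$, and call the first, sparsest layer \emph{red}. A \emph{joint component} is a maximal vertex set that induces a connected graph in each layer. The joint components partition $[n]$. Let $L$ be the size of the largest one, and $L\red$ the size of the largest red component.

Joint components were studied heuristically by Buldyrev, Parshani, Paul, Stanley and Havlin~\cite{BPPSH}, who predicted that one of linear size appears discontinuously. For constant average degrees $\la_i=c_i$ the prediction is $L\approx\beta n$, where $\beta$ is the largest fixed point of
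\begin{equation}\label{eq:phi}
\varphi(x)=\prod_{i=1}^r(1-e^{-c_ix}).
\end{equation}
Molloy~\cite{Molloy} proved this for two layers of equal density, and stated the extension to unequal densities and more layers. Jerrum and Makai~\cite{JM} used a branching process to prove that $L=\beta n+o_p(n)$ for $r=2$ and every fixed pair $(c_1,c_2)$ off the curve $C$ along which $\beta$ jumps.

These results do not cover $C$ itself. They also say nothing about the end of $C$, where $c_1\to1$, $c_2\to\infty$ and the jump of $\beta$ tends to zero, or about what happens to the transition beyond that end. Here we remove all restrictions on the edge probabilities. After passing to a subsequence, $(\la_1-1)n^{1/3}$ tends to $+\infty$, to a real number or to $-\infty$, and there is one theorem for each case. Put $q_i=1-p_i$ and
\[
f_i(k)=1-q_i^k,\qquad F(k)=\prod_{i=1}^rf_i(k),\qquad \theta_i(k)=\frac{F(k)}{f_i(k)},\qquad \theta(k)=\theta_1(k).
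\]
Thus $F(k)$ is the probability that a vertex has, in every layer, a neighbour among $k$ given other vertices. Let
\[
b(k)=\Pr\big[\Bin(n,F(k))\ge k\big],\qquad b^*(k)=\max\big\{b(l):\max(k,n^{2/3})\le l\le n\big\}.
\]
We write whp for `with probability tending to one as $n\to\infty$'.

\begin{theorem}\label{thm:super}
Suppose that $(\la_1-1)n^{1/3}\to\infty$. Then, uniformly for $3\le k\le n$,
\[
\Pr[L\ge k]=b^*(k)+o(1).
\]
Moreover, for each fixed $\delta>0$, whp either $L\le2$ or all joint components but one have fewer than $\delta L$ vertices.
\end{theorem}

For $t\in\mathbb R$ let $\gamma_1\ge\gamma_2\ge\cdots$ be the lengths of the excursions of $B(s)+ts-s^2/2$ above its running minimum, where $B$ is a standard Brownian motion.

\begin{theorem}\label{thm:crit}
Suppose that $(\la_1-1)n^{1/3}\to t\in\mathbb R$ and $p_2n^{2/3}/\log n\to c\in[0,\infty]$. For each fixed $\delta>0$, whp
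\[
L\ge(1-\delta)L\red\quad\text{if }p_2L\red>\tfrac13\log n,\qquad\text{and}\qquad L\le2\quad\text{otherwise}.
\]
In particular, $L/n^{2/3}$ converges in distribution to $\gamma_1\one\{c\gamma_1>1/3\}$.
\end{theorem}

This threshold for $p_2$ is half of what the second layer needs in order to be connected on the largest red component. For the remaining case let $I(\mu)=\mu-1-\log\mu$ and define, for integers $1\le k<n^{2/3}$,
\[
\psi(k)=\frac{(k-1)\,I(\la_1\theta(k))}{\log(n/k^{3/2})},\qquad \kappa(s)=\max\{k<n^{2/3}:\psi(k)\le s\}.
\]

\begin{theorem}\label{thm:sub}
Suppose that $(\la_1-1)n^{1/3}\to-\infty$, and fix $\delta\in(0,1)$. Then whp
\[
\kappa(1-\delta)\le L\le\kappa(1+\delta)\qquad\text{and}\qquad\psi(L)\le1+\delta.
\]
\end{theorem}

The function $\psi$ need not be monotone, so $\kappa$ can jump by a large factor. Theorem~\ref{thm:sub} locates such jumps and gives $L$ to first order away from them. It does not give the fluctuations of $L$, or decide between the competing values exactly at a jump.

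Three corollaries follow the transition along its whole length. The first concerns constant average degrees. For $r=2$, part (c) describes the curve $C$, on which a giant joint component exists with probability tending to $1/2$. Janson and Luczak~\cite{JL} proved the analogous statements for the $k$-core. We write $\Phi$ for the standard normal distribution function.

\begin{corollary}\label{cor:const}
Fix $c_1,\dots,c_r>0$, and let $\beta$ be the largest fixed point of \eqref{eq:phi}.
\begin{enumerate}
\item[(a)] If $\la_i=c_i$ and $\beta=0$, then $L\le2$ whp.
\item[(b)] If $\la_i=c_i$, $\beta>0$ and $\varphi'(\beta)\ne1$, then $(L-\beta n)/\sqrt n$ converges in distribution to a centred normal variable with variance $\beta(1-\beta)/(1-\varphi'(\beta))^2$.
\item[(c)] If $\beta>0$, $\varphi'(\beta)=1$ and $\la_i=c_i+a_in^{-1/2}$ with each $a_i$ fixed, then whp either $L\le2$ or $L=(\beta+o(1))n$. The probability of the second alternative tends to
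\[
\Phi\Bigg(\sqrt{\frac{\beta^3}{1-\beta}}\;\sum_{i=1}^r\frac{a_i}{e^{c_i\beta}-1}\Bigg).
\]
\end{enumerate}
\end{corollary}

When $\la_1\to1$, from either side and at any speed, the ratio $L/L\red$ jumps from $0$ to $1$.

\begin{corollary}\label{cor:near}
Suppose that $\la_1\to1$, let $\eps=\max(|\la_1-1|,n^{-1/3})$, and fix $\delta\in(0,1)$. Whp both of the following implications hold:
\begin{align*}
p_2L\red\ge(1+\delta)\log(1/\eps)\quad&\Longrightarrow\quad L\ge(1-\delta)L\red,\\
p_2L\red\le(1-\delta)\log(1/\eps)\quad&\Longrightarrow\quad L\le\delta L\red.
\end{align*}
\end{corollary}

A jump survives even for constant $\la_1<1$, now on the scale $\log n$, until an end point is reached.

\begin{corollary}\label{cor:end}
Let $r=2$, $\la_1=\la\in(0,1)$ and $p_2=c/\log n$, with $\la$ and $c>0$ fixed. Put
\[
y_\la(c)=\max\big\{y>0:\ y\,I\big(\la(1-e^{-y})\big)\le c\big\}.
\]
If $y_\la$ is continuous at $c$, then $L/\log n\to y_\la(c)/c$ in probability. There is a constant $\la_\dagger\in[e^{-2},1/(e-1)]$ such that $y_\la$ is continuous on $(0,\infty)$ if and only if $\la\le\la_\dagger$.
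\end{corollary}

Numerically, $\la_\dagger\approx0.58$.

\subsection{Proof outline}

The joint component of a vertex can be found by taking the layers in turn and discarding everything that the current layer does not connect to that vertex. Each round conditions the graph that remains, which makes the procedure hard to follow near the transition. However, the sets presented to any one layer are nested. We show that along a nested family of sets a layer can be replaced, exactly, by one geometric mark per vertex. The joint component then becomes the largest set whose marks form a parking function in every layer.

For one layer and one set this is classical. It is the threshold construction of epidemics due to Sellke~\cite{Sellke} and Scalia-Tomba~\cite{ST}, and it reflects the link between parking functions and connected graphs~\cite{Kreweras,Spencer}. What we add is that the construction survives the interaction between the layers.

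To pass from a given vertex to the largest joint component we use two devices. For upper bounds we start from a random set of roots, large enough to meet the largest joint component but too small to affect the fluctuations. For lower bounds we count vertices in large joint components. We convert the expected count into a probability by uniqueness in Theorem~\ref{thm:super}, by comparison with the red layer in Theorem~\ref{thm:crit}, and by a second moment in Theorem~\ref{thm:sub}.

\subsection{Organisation of the paper}

We first state the exact description. Let $W=[w]$ be a nonempty set of roots and $U=[n]\setminus W$. For $A\subseteq U$, let $\Gamma_i(A)$ be the set of vertices of $A$ that are joined to $W$ by a path of layer $i$ inside $W\cup A$. Let $\Gamma^*$ be the largest $S\subseteq U$ such that $\Gamma_i(S)=S$ for all $i$. When $w=1$, the set $\{1\}\cup\Gamma^*$ is the joint component of vertex~$1$.

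Give the vertices $v=2,\dots,n$ independent positive integer \emph{marks} $\xi_v^1,\dots,\xi_v^r$, with $\Pr[\xi^i_v\le k]=f_i(k)$. Call $S\subseteq U$ \emph{$i$-parking} if it has an ordering $v_1,v_2,\dots$ such that $\xi^i_{v_j}\le w+j-1$ for all $j$. Call it \emph{jointly parking} if it is $i$-parking for every $i$, where the ordering may depend on $i$. Let $\Pi_i(A)$ be the largest $i$-parking subset of $A$, and $\Pi^*$ the largest jointly parking subset of $U$.

\begin{proposition}\label{prop:key}
For all $n$, $w$ and $p_1,\dots,p_r$, the pairs $(\Gamma_1(U),\Gamma^*)$ and $(\Pi_1(U),\Pi^*)$ have the same distribution.
\end{proposition}

Section~\ref{sec:park} gives the properties of the marks that we need. Section~\ref{sec:graphs} proves Proposition~\ref{prop:key} and derives general bounds from it. The theorems and corollaries are proved in Section~\ref{sec:proofs}.

\section{A parking process}\label{sec:park}

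For $j\le k$ define
\[
A_i(k)=\{v\ge2:\xi_v^h\le k\text{ for all }h\ne i\},\qquad N_i(k,j)=|\{v\in A_i(k):\xi^i_v\le j\}|.
\]
Let $N(k)=N_i(k,k)$ be the number of vertices whose marks are all at most $k$. Then $N(k)$ has distribution $\Bin(n-1,F(k))$, and $|A_i(k)|$ has distribution $\Bin(n-1,\theta_i(k))$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] A union of $i$-parking sets is $i$-parking. Hence $\Pi_i(A)$ and $\Pi^*$ are well defined.
\item[(b)] An $i$-parking set $S\subseteq A$ equals $\Pi_i(A)$ if and only if $\xi^i_v>w+|S|$ for all $v\in A\setminus S$.
\item[(c)] The number $l=w+|\Pi^*|$ satisfies $N(l)\ge l-w$.
\item[(d)] If $w=1$ and $N_i(k,j)\ge j$ for all $i$ and all $1\le j<k$, then $1+|\Pi^*|\ge k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), list the first set and then the remaining elements of the second, each in its own parking order. No element moves to an earlier position.

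For (b), a vertex with $\xi_v^i\le w+|S|$ can be appended to $S$. Conversely, if an $i$-parking set is not contained in $S$, then its first element outside $S$ has position at most $|S|+1$, and so has mark at most $w+|S|$.

Part (c) holds because all marks in $\Pi^*$ are at most $l$. For (d), let $S$ be the set counted by $N(k)$, so that $|S|\ge k-1$. For each $i$ and each $j\le|S|$, at least $j$ elements of $S$ have $\xi_v^i\le j$. This is the hypothesis when $j<k$, and is trivial when $j\ge k$. Ordering $S$ by increasing $i$th mark shows that it is $i$-parking.
\end{proof}

We control these counts with three standard maximal inequalities.

\begin{lemma}\label{lem:emp}
Take finitely many independent, identically distributed variables with values in $\{1,2,\dots,\infty\}$. Let $H(t)$ be the number of them that are at most $t$, and let $h(t)=\E H(t)$.
\begin{enumerate}
\item[(a)] If $h(t)\le\zeta t$ for all $t$, then $\Pr[H(t)\ge t\text{ for some }t\ge1]\le\zeta$.
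\item[(b)] If $a>0$ and $h(s)>0$, then $\Pr[H(t)\ge(1+a)h(t)\text{ for some }t\ge s]\le1/(a^2h(s))$.
\item[(c)] $\E\max_{t\le s}|H(t)-h(t)|=O(\sqrt{h(s)})$, with an absolute constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Where $h(t)>0$, the ratio $H(t)/h(t)$ is a reversed martingale with mean $1$ and variance at most $1/h(t)$. The inequalities of Doob and Kolmogorov give (a) and (b). For (c) we may assume that $h(s)>0$. Given $H(s)$, the Dvoretzky--Kiefer--Wolfowitz inequality shows that $\max_{t\le s}|H(t)-H(s)h(t)/h(s)|$ has mean $O(\sqrt{H(s)})$. It remains to note that $\E|H(s)-h(s)|\le\sqrt{h(s)}$.
\end{proof}

\section{From the parking process to random graphs}\label{sec:graphs}

\begin{lemma}\label{lem:chain}
For each layer $i$ and each deterministic chain $V_1\subseteq\dots\subseteq V_t\subseteq U$, the sequences $(\Gamma_i(V_s))_{s\le t}$ and $(\Pi_i(V_s))_{s\le t}$ have the same distribution.
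\end{lemma}

\begin{proof}
We build a list $u_1,u_2,\dots$ of distinct vertices, beginning with those of $W$. Initially every vertex of $U$ is \emph{unreached}. When $u_j$ is listed, test the pair $u_jv$ in layer $i$ for every unreached $v\in U$, and declare $v$ \emph{reached} if the edge is present. After listing $W$, run phases $s=1,\dots,t$. In phase $s$, list the smallest reached but unlisted vertex of $V_s$, and repeat until there is none. At the end of phase $s$, the listed vertices of $U$ are exactly those of $\Gamma_i(V_s)$. No pair is tested twice. So at each step, given the past, every unreached vertex becomes reached independently with probability $p_i$.

Now run the same procedure, but declare $v$ reached at the $j$th listing if $\xi_v^i=j$. The geometric distribution is memoryless, so the transition probabilities are unchanged. Let $S$ be the set of listed vertices of $U$ at the end of phase $s$. A vertex listed in position $j>w$ has mark at most $j-1$, so $S$ is $i$-parking. Every vertex of $V_s\setminus S$ is unreached, so its mark exceeds $w+|S|$. By Lemma~\ref{lem:basic}(b), $S=\Pi_i(V_s)$.
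\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $i(0),i(1),\dots$ run cyclically through $1,\dots,r$. Put $S_0=U$ and $S_{t+1}=\Gamma_{i(t)}(S_t)$. These sets decrease and contain $\Gamma^*$. Once a full round changes nothing they equal $\Gamma^*$, so $S_{rn}=\Gamma^*$. In the same way, the sequence $S'_0=U$, $S'_{t+1}=\Pi_{i(t)}(S'_t)$ has $S'_{rn}=\Pi^*$.

Fix a deterministic chain $U=V_0\supseteq\dots\supseteq V_{rn}$. Since the layers are independent,
\[
\Pr[S_t=V_t\text{ for all }t\le rn]=\prod_{i=1}^r\Pr\big[\Gamma_i(V_t)=V_{t+1}\text{ for all }t<rn\text{ with }i(t)=i\big].
\]
The same formula holds for $S'_t$, with $\Pi_i$ in place of $\Gamma_i$. The factors agree by Lemma~\ref{lem:chain}, so the two sequences have the same distribution. Now take $t=1$ and $t=rn$.
\end{proof}

Let $J$ and $R$ be the sizes of the joint component and the red component of vertex~$1$. By Proposition~\ref{prop:key} we may compute with $(J,R)=(1+|\Pi^*|,1+|\Pi_1(U)|)$, where $w=1$. Parking always refers to $w=1$ unless another number of roots is specified. Let $Z_k$ and $Z_k\red$ count the vertices in joint and in red components of size at least $k$. Then $Z_k\le Z_k\red$ and $\E Z_k=n\Pr[J\ge k]$.

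We record two consequences of Lemma~\ref{lem:chain}. First, $A_i(k)$ is independent of the $i$th marks, so we have the following.
\begin{enumerate}
\item[($*$)] Given $A_i(k)$, the number $1+|\Pi_i(A_i(k))|$ is distributed as the size of the component of a fixed vertex in $G(1+|A_i(k)|,p_i)$.
\end{enumerate}
Second, the probability $P_k(p_i)$ that $G(k,p_i)$ is connected equals the probability that a fixed set of $k-1$ vertices is $i$-parking. In particular, $P_k(p_i)\le f_i(k)^{k-1}$.

We use the following known facts about a single graph $G(n,p)$. For (G1) and (G3) see \cite{Bollobas,Luczak} and \cite[Chapter~5]{JLR}. For (G2) see \cite{Aldous} and \cite[Sections 1 and~4]{JS}.
\begin{enumerate}
\item[(G1)] If $(np-1)n^{1/3}\to\infty$, the largest component has $(1+o_p(1))\rho n$ vertices and the second largest has $o_p(\rho n)$, where $\rho>0$ solves $\rho=1-e^{-np\rho}$. If $np=1+\eps\to1$, then $\rho\sim2\eps$.
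\item[(G2)] If $(np-1)n^{1/3}\to t$, the size of the largest component divided by $n^{2/3}$ converges in distribution to $\gamma_1$, which lies in $(0,\infty)$ and has no atoms. For fixed $x>0$, the expected number of vertices in components of size at least $xn^{2/3}$ is $(z(x)+o(1))n^{2/3}$, where $z(x)=\E\sum_j\gamma_j\one\{\gamma_j\ge x\}$ is finite and continuous.
\item[(G3)] If $np=1-\eps$ and $\eps^3n\to\infty$, then whp no component has two cycles, and the largest has $o_p(n^{2/3})$ vertices. If also $\eps\to0$, it has $(2+o_p(1))\eps^{-2}\log(\eps^3n)$ vertices.
\item[(G4)] If $np\le1+\eps$ with $0\le\eps=o(1)$, a fixed vertex lies in a component of size at least $j$ with probability at most $(2+o(1))\eps+O(j^{-1/2})$, uniformly in $j$.
\end{enumerate}
Fact (G4) is the usual comparison with a branching process with offspring distribution $\Bin(n,(1+\eps)/n)$. That process survives with probability $(2+o(1))\eps$, and by the hitting time formula it has total size $s$ with probability $O(s^{-3/2})$.

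Our main upper bound is expressed through
\[
u(k,w)=\Pr[N(l)\ge l-w\text{ for some }l\text{ with }k\le l\le n].
\]

\begin{lemma}\label{lem:upper}
Let $L'$ be the size of the second largest joint component. For all $j,k>0$ and $1\le w\le n$,
\[
\Pr[L\ge k]\le u(k,w)+e^{-kw/n},\qquad \Pr[L'\ge j,\ L+L'\ge k]\le u(k,w)+2e^{-jw/n}.
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:key} and Lemma~\ref{lem:basic}(c), $\Pr[w+|\Gamma^*|\ge k]\le u(k,w)$. By symmetry this remains true when $W$ is a uniformly random $w$-set, independent of the layers. Every joint component that meets $W$ is contained in $W\cup\Gamma^*$. A fixed set of size $s$ misses $W$ with probability at most $e^{-sw/n}$, and both bounds follow.
\end{proof}

When the red layer is critical or subcritical, we construct jointly parking sets by dealing with that layer first.

\begin{lemma}\label{lem:redfirst}
Let $2\le k\le l\le n$ and $S=\Pi_1(A_1(k))$. Given $|S|=l-1$, the set $S$ is jointly parking with probability at least $k^{1-r}$. If $p_2k\to\infty$ and $\eta>0$ is fixed, this probability is $1-o(1)$, uniformly for $l\ge(1+\eta)k$.
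\end{lemma}

\begin{proof}
Condition on $A_1(k)$ and on all red marks. The marks $\xi_v^i$ with $v\in S$ and $i\ge2$ are then independent geometric variables conditioned to be at most $k$. If $S$ has an $i$-parking subset of size $k-1$, the other elements can be appended to it, so $S$ is $i$-parking. The existence of such a subset is a decreasing event in the marks.

The conditioned marks are stochastically smaller than uniform variables on $[k]$. Of the $k^{k-1}$ sequences in $[k]^{k-1}$, exactly $k^{k-2}$ are parking functions~\cite{KW}, which gives the first bound. The conditioned marks are also stochastically smaller than unconditioned ones. By Lemma~\ref{lem:chain}, the probability for layer $i$ is therefore at least the probability that a fixed vertex of $G(l,p_i)$ lies in a component of size at least $k$. Under the additional hypotheses this tends to $1$, by (G1).
\end{proof}

Finally, a first moment argument excludes intermediate sizes. Let $X_k$ be the number of joint components of size $k$. No vertex outside a joint component has a neighbour in it in every layer, so
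\begin{equation}\label{eq:first}
\E X_k\le\binom nk(1-F(k))^{n-k}\prod_{i=1}^rP_k(p_i).
\end{equation}
Call $k$ \emph{deficient} if $nF(k)\le k-\sqrt k\log n$. By Chebyshev's inequality, $b(k)\to0$ uniformly over deficient $k$.

\begin{lemma}\label{lem:gap}
\begin{enumerate}
\item[(a)] Whp no joint component has deficient size.
\item[(b)] If $\la_1=O(1)$ and $p_2\le n^{-3/5}$, then whp no joint component has size in $[3,n^{1/20}]$.
\item[(c)] Suppose that $n^{-1/3}\le\eps=o(1)$, $\la_1\le1+O(\eps)$ and $p_2=O(n^{-2/3}\log n)$, and fix $\delta\in(0,1)$. For large $n$, every $k\ge n^{1/20}$ with $p_2k\le(1-\delta)\log(1/\eps)$ is deficient.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $k$ be deficient and $s=k^{-1/2}\log n$, so that $s\le1$ and $nF(k)\le(1-s)k$. Use $P_k(p_i)\le f_i(k)^{k-1}$ in \eqref{eq:first}, and then apply Markov's inequality to $(1+s)^{N(k)}$. This gives
\[
\E X_k\le n\Pr[N(k)\ge k-1]\le n(1+s)^{1-k}e^{s(1-s)k}\le2ne^{-ks^2/2}=2ne^{-(\log n)^2/2}.
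\]
Now sum over $k$.

(b) Counting spanning trees in the first two layers gives
\[
\E X_k\le\binom nkk^{2k-4}(p_1p_2)^{k-1}\le en(e\la_1p_2k)^{k-1}.
\]
Here $e\la_1p_2k=O(n^{-11/20})$, so the sum over $3\le k\le n^{1/20}$ is $O(n^{-1/10})$.

(c) Since $p_2\to0$, we have $q_2^k\ge\eps^{1-\delta/2}\gg\eps$. Hence $nF(k)\le\la_1k(1-q_2^k)\le k(1-q_2^k/2)$, and it suffices to show that $\sqrt k\,q_2^k\ge2\log n$. If $p_2k\le1$, the left side is at least $n^{1/40}/3$. Otherwise $k=\Omega(n^{2/3}/\log n)$, and the left side is $\Omega(n^{\delta/6}/\sqrt{\log n})$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:super}, \ref{thm:crit} and \ref{thm:sub}}\label{sec:proofs}

It is enough to show that every subsequence has a further subsequence along which the assertion in question holds. We therefore pass to subsequences freely. Likewise, a statement holds uniformly in $k$ if it holds for every sequence $k=k(n)$.

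\subsection{A supercritical red layer}

Assume that $(\la_1-1)n^{1/3}\to\infty$, and that $\la_i\to c_i\in[1,\infty]$ for each $i$. For $j_0\le k$ define the events
\begin{align*}
\mathcal A_i&=\{N_i(k,j)\ge j\text{ for all }1\le j<j_0\}=\{1+|\Pi_i(A_i(k))|\ge j_0\},\\
\mathcal B&=\{N_i(k,j)\ge j\text{ for all }i\text{ and all }j_0\le j<k\}.
\end{align*}
All of them are decreasing in the independent marks. Lemma~\ref{lem:basic}(d) and Harris's inequality~\cite{Harris} give
\begin{equation}\label{eq:harris}
\Pr[J\ge k]\ge\Pr[\mathcal B]\prod_{i=1}^r\Pr[\mathcal A_i].
\end{equation}
We also note that, for $j_0\le j\le k$,
\begin{equation}\label{eq:slope}
\E[N(k)-N_i(k,j)]\le(k-j)\,n\theta_i(k)p_iq_i^{j_0}.
\end{equation}
As a function of $k-j$, the difference $N(k)-N_i(k,j)$ is a count of the kind in Lemma~\ref{lem:emp}. So is $N(l)-N(k)$ as a function of $l-k$. In both cases we assign the value $\infty$ to vertices that are not counted in the range under consideration.

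\begin{lemma}\label{lem:dense}
Theorem~\ref{thm:super} holds if $c_1=\infty$.
\end{lemma}

\begin{proof}
Let $k\ge3n/4$, $j_0=\lceil n/2\rceil$ and $\zeta=\sum_inp_iq_i^{j_0}=o(1)$. We have $\E[N(l)-N(k)]\le\zeta(l-k)$ for $l>k$. By Lemma~\ref{lem:emp}(a), whp $N(l)-N(k)<l-k$ for all $l>k$. Lemma~\ref{lem:basic}(c) then gives $\Pr[J\ge k]\le\Pr[N(k)\ge k-1]+o(1)$.

Similarly, by \eqref{eq:slope}, whp $N(k)-N_i(k,j)<k-j$ for all $i$ and all $j_0\le j<k$. Hence $\Pr[\mathcal B]\ge\Pr[N(k)\ge k-1]-o(1)$. Since $|A_i(k)|=n-o_p(n)$, each $\mathcal A_i$ holds whp by ($*$) and (G1). Using \eqref{eq:harris} and $F(k)\to1$, we obtain
\[
\Pr[J\ge k]=\Pr[N(k)\ge k-1]+o(1)=b(k)+o(1).
\]
If $k/n$ is bounded away from $1$, then $b(k)\to1$. Thus $J=n-o_p(n)$, so $J=L$ whp and the other joint components have $o_p(n)$ vertices. This proves the theorem for $k\ge3n/4$. For smaller $k$, both $\Pr[L\ge k]$ and $b^*(k)$ tend to $1$.
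\end{proof}

From now on let $c_1<\infty$. We define a scale $m$ and numbers $\alpha,\beta$ so that, roughly, $nF(k)\ge k$ when $\alpha m\le k\le\beta m$.

If $c_1>1$, let $m=n$ and define $\varphi$ on $(0,1]$ by \eqref{eq:phi}, where a factor with $c_i=\infty$ equals $1$. The function $\log(\varphi(x)/x)$ is strictly concave in $\log x$, since its derivative with respect to $\log x$ is $\sum_{c_i<\infty}c_ix/(e^{c_ix}-1)-1$. Also $\varphi(1)<1$. So $\{x\in(0,1]:\varphi(x)\ge x\}$ is either empty, which we call the \emph{empty case}, or an interval with end points $0\le\alpha\le\beta<1$. In the latter case $\varphi(\beta)=\beta>0$, and $\varphi(x)>x$ on $(\alpha,\beta)$.

If $c_1=1$, let $\eps=\la_1-1$, $m=\eps n$ and $\beta=2$, and assume that $\log(1/\eps)/(p_2m)\to\alpha\in[0,\infty]$. Here the \emph{empty case} is $\alpha>2$.

In both situations $m^3/n^2\to\infty$, so we can fix an integer $w=w(n)$ with
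\begin{equation}\label{eq:w}
n/m\ll w\ll\sqrt m\ll m^2/n.
\end{equation}

\begin{lemma}\label{lem:profile}
In the empty case, $L\le2$ whp and $b^*(3)\to0$. Otherwise the following hold for each small fixed $\delta>0$, uniformly in $l$.
\begin{enumerate}
\item[(a)] If $k\sim\beta m$, then $nF(k)\sim k$, and $p_ik\to\infty$ for every $i$ with $c_i=\infty$.
\item[(b)] We have $b(l)\to0$ for $l\ge(\beta+\delta)m$, and $u((\beta+\delta)m,w)\to0$.
\item[(c)] We have $b(l)\to1$ for $(\alpha+\delta)m\le l\le(\beta-\delta)m$.
\item[(d)] We have $b(l)\to0$ for $n^{2/3}\le l\le(\alpha-\delta)m$, and whp no joint component has size in $[3,(\alpha-\delta)m]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat the two values of $m$ separately. For each, we settle the empty case, prove (a) and (d), and find a constant $\nu=\nu(\delta)>0$ such that, for large $n$,
\begin{align}
nF(l)&\le(1-\nu m/n)\,l&&\text{for }(\beta+\delta)m\le l\le n,\label{eq:above}\\
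nF(l)&\ge(1+\nu m/n)\,l&&\text{for }(\alpha+\delta)m\le l\le(\beta-\delta)m.\label{eq:inside}
\end{align}
By Chebyshev's inequality these imply $b(l)=O(n^2/m^3)$ and $1-b(l)=O(n^2/m^3)$ respectively. That gives (c) and the first half of (b).

Let $c_1>1$. Then $F(l)=\varphi(l/n)+o(1)$ uniformly when $l/n$ is bounded away from zero, which gives (a), \eqref{eq:above} and \eqref{eq:inside}. If $c_2=\infty$, then $\varphi(x)>x$ near zero, so we are not in the empty case, $\alpha=0$, and (d) is vacuous. If $c_2<\infty$, we use also that $nF(l)\le\la_1\la_2l^2/n$. It follows that every $l\in[n^{1/20},(\alpha-\delta)n]$ is deficient, and in the empty case so is every $l\in[n^{1/20},n]$. Parts (a) and (b) of Lemma~\ref{lem:gap} now settle (d) and the empty case.

Let $c_1=1$. The ratio $f_1(l)/l$ decreases in $l$, and for $l=O(m)$ we have
\begin{equation}\label{eq:expand}
\frac{nf_1(l)}l=1+\eps-\frac l{2n}+o(\eps),\qquad q_2^l\le1-\theta(l)\le re^{-p_2l}.
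\end{equation}
This gives \eqref{eq:above}, whatever the value of $\alpha$. If $\alpha\le2$, then $p_2m\to\infty$, which gives (a). In that case $1-\theta(l)=o(\eps)$ for $l\ge(\alpha+\delta)m$, which gives \eqref{eq:inside}. If $\alpha>0$, then $p_2=O(n^{-2/3}\log n)$. By Lemma~\ref{lem:gap}, for each fixed $x<\alpha$ every $l\in[n^{1/20},xm]$ is deficient, and whp no joint component has size in $[3,xm]$. This gives (d). For the empty case take $2<x<\alpha$, and use \eqref{eq:above} together with $L\le L\red=(2+o_p(1))m$.

It remains to prove the second half of (b). By \eqref{eq:w} and \eqref{eq:above}, if $l\ge(\beta+\delta)m$ and $N(l)\ge l-w$, then $N(l)\ge(1+\nu m/(2n))\,\E N(l)$. By (a), $\E N(l)=\Omega(m)$ for these $l$. Lemma~\ref{lem:emp}(b) gives $u((\beta+\delta)m,w)=O(n^2/m^3)$.
\end{proof}

Outside the empty case, Lemmas~\ref{lem:upper} and \ref{lem:profile}(b) show that for each fixed $\delta>0$, whp
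\begin{equation}\label{eq:unique}
L<(\beta+\delta)m,\qquad\text{and}\qquad L\ge(\beta-\delta)m\ \text{ implies }\ L'<2\delta m.
\end{equation}
The next lemma is the main step.

\begin{lemma}\label{lem:core}
Outside the empty case, if $k\sim\beta m$ then $b(k)-o(1)\le\Pr[L\ge k]\le b^*(k)+o(1)$.
\end{lemma}

\begin{proof}
Let $\sigma^2=k(1-k/n)=\Theta(m)$. By Lemma~\ref{lem:profile}(a), $(N(k)-\E N(k))/\sigma$ is asymptotically standard normal, and
\begin{equation}\label{eq:normal}
b(l)=\Phi\big((nF(l)-l)/\sigma\big)+o(1)\qquad\text{whenever }l\sim\beta m.
\end{equation}

\emph{Upper bound.} By Lemma~\ref{lem:profile}(b) there is a sequence $k'\ge k$ with $k'\sim\beta m$ and $u(k',w)\to0$. By Lemma~\ref{lem:upper},
\[
\Pr[L\ge k]\le\Pr[N(l)\ge l-w\text{ for some }l\in[k,k']]+o(1).
\]
Since $\E[N(k')-N(k)]=o(m)$, Lemma~\ref{lem:emp}(c) gives
\[
N(l)=nF(l)+\big(N(k)-\E N(k)\big)+o_p(\sigma)
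\]
uniformly on $[k,k']$. As $w=o(\sigma)$, we conclude that
\[
\Pr[L\ge k]\le\Phi\Big(\max_{k\le l\le k'}\frac{nF(l)-l}\sigma\Big)+o(1)\le b^*(k)+o(1).
\]

\emph{Lower bound.} We may assume that $b(k)$ is bounded away from zero. Fix a small $\eta>0$ and let $j_0=\lceil(1-\eta)k\rceil$. We claim that for every $i$ and large $n$,
\begin{equation}\label{eq:claim}
\Pr[\mathcal A_i]\ge(1-o(1))f_i(k)\qquad\text{and}\qquad n\theta_i(k)p_iq_i^{j_0}\le1.
\end{equation}
Lemma~\ref{lem:profile}(a) gives $n\theta_i(k)\sim k/f_i(k)$, so $|A_i(k)|=(1+o_p(1))k/f_i(k)$. By ($*$), the first inequality follows if the largest component of $G(1+|A_i(k)|,p_i)$ has $(1+o_p(1))k$ vertices. We check this using (G1), and check the second inequality alongside it, in three cases.

If $c_i=\infty$, then $p_ik\to\infty$. The graph has $(1+o_p(1))k$ vertices and its average degree tends to infinity, as required. Also $n\theta_i(k)p_iq_i^{j_0}=O(kp_ie^{-(1-\eta)kp_i})=o(1)$.

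If $1<c_i<\infty$, then $m=n$. Put $\rho=1-e^{-c_i\beta}$. The graph has $(1+o_p(1))k/\rho$ vertices, and its average degree tends to $c_i\beta/\rho>1$. Its largest component therefore contains a fraction $\rho+o_p(1)$ of the vertices. Also $n\theta_i(k)p_iq_i^{j_0}\to e^{\eta c_i\beta}c_i\beta/(e^{c_i\beta}-1)$, which is less than $1$ for small $\eta$.

If $c_i=1$, then $i=1$ and $k\sim2\eps n$. Since $b(k)$ is bounded away from zero, $nF(k)\ge k-O(\sqrt k)=(1-o(\eps))k$. By \eqref{eq:expand}, $nf_1(k)=(1+o(\eps))k$. Hence $1-\theta(k)=o(\eps)$, so the graph has $n-o_p(\eps n)$ vertices, and its largest component has $(2+o_p(1))\eps n$. Also $np_1q_1^{j_0}\le(1+\eps)e^{-(2-2\eta-o(1))\eps}<1$. This proves \eqref{eq:claim}.

By \eqref{eq:slope}, \eqref{eq:claim}, Lemma~\ref{lem:emp}(c) and Markov's inequality, with probability $1-O(\eta^{1/4})$ we have
\[
N(k)-N_i(k,j)\le k-j+\eta^{1/4}\sqrt k\qquad\text{for all }i\text{ and all }j_0\le j<k.
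\]
If also $N(k)\ge k+\eta^{1/4}\sqrt k$, then $\mathcal B$ holds. By asymptotic normality, $\Pr[\mathcal B]\ge b(k)-O(\eta^{1/4})-o(1)$. Insert this and \eqref{eq:claim} into \eqref{eq:harris}, use $nF(k)\sim k$, and let $\eta\to0$. We obtain
\begin{equation}\label{eq:mean}
\E Z_k=n\Pr[J\ge k]\ge(b(k)-o(1))k.
\end{equation}

The variables $Z_k/k$ are uniformly integrable. Indeed, if $c_1>1$ they are bounded. If $c_1=1$, then $Z_k\le Z_m\red$. Here $Z_m\red/m\to2$ in probability by (G1), and $\E Z_m\red/m\le2+o(1)$ by (G4), so the convergence holds in $L^1$.

By \eqref{eq:unique}, $Z_k\le(1+o_p(1))k$. Uniform integrability now gives $\E Z_k/k\le\Pr[Z_k>0]+o(1)$. With \eqref{eq:mean}, this proves the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:super}]
By Lemmas~\ref{lem:dense} and \ref{lem:profile} we may assume that $c_1<\infty$ and that we are not in the empty case. Let $k\ge3$ satisfy $k/m\to x\in[0,\infty]$.

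If $x>\beta$, both $\Pr[L\ge k]$ and $b^*(k)$ tend to zero.

If $x=\beta$, Lemma~\ref{lem:core} gives the upper bound. For the lower bound, take $l\ge k$ with $b(l)=b^*(k)$. We may assume that $b(l)$ is bounded away from zero. Then $l\sim\beta m$ by Lemma~\ref{lem:profile}(b), and so $\Pr[L\ge k]\ge\Pr[L\ge l]\ge b(l)-o(1)$.

If $x<\beta$ and $\alpha<\beta$, Lemma~\ref{lem:profile}(c) provides a sequence $l\sim\beta m$ with $b(l)\to1$. Then $b^*(k)\to1$, and whp $L\ge l\ge k$ by Lemma~\ref{lem:core}.

If $x<\beta=\alpha$, Lemma~\ref{lem:profile}(d) provides a sequence $k'\sim\beta m$ such that $b(l)\to0$ uniformly on $[n^{2/3},k')$ and whp $L\notin[3,k')$. Replacing $k$ by $k'$ changes both sides by $o(1)$, and reduces us to the case $x=\beta$.

The last two cases with $k=3$, together with \eqref{eq:unique}, show that whp either $L\le2$ or $L=(\beta+o(1))m$. The final assertion of the theorem now follows from \eqref{eq:unique}.
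\end{proof}

\subsection{A critical red layer}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Let $x_0=1/(3c)\in[0,\infty]$. Since $\gamma_1$ has no atoms, whp $p_2L\red>\frac13\log n$ holds exactly when $L\red>x_0n^{2/3}$.

Fix $0<x<x_0$. Then $c<\infty$, and Lemma~\ref{lem:gap} applies with $\eps=n^{-1/3}$. It shows that whp no joint component has size in $[3,xn^{2/3}]$. So whp $L\red\le xn^{2/3}$ implies $L\le2$.

Now fix $x>x_0$ and $\eta>0$, and let $k=\lceil xn^{2/3}\rceil$. Then $1-\theta(k)\le re^{-p_2k}=o(n^{-1/3})$. Hence whp $1+|A_1(k)|\ge n'$ for some deterministic $n'=n-o(n^{2/3})$. The graph $G(n',p_1)$ satisfies (G2) with the same value of $t$. By ($*$) and Lemma~\ref{lem:redfirst},
\[
\E Z_k\ge(1-o(1))\,n\Pr\big[1+|\Pi_1(A_1(k))|\ge(1+\eta)k\big]\ge\big(z((1+\eta)x)-o(1)\big)n^{2/3}.
\]
On the other hand, $\E Z_k\red=(z(x)+o(1))n^{2/3}$. Letting $\eta\to0$ gives $\E[Z_k\red-Z_k]=o(k)$. This difference is never negative, and it is at least $k$ when $L<k\le L\red$. So whp $L\red\ge xn^{2/3}$ implies $L\ge xn^{2/3}$.

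Apply these two conclusions simultaneously to a finite grid of values $x\ne x_0$. By (G2), the grid can be chosen so that, outside an event of arbitrarily small limiting probability, $L\red/n^{2/3}$ lies between two grid points that are on the same side of $x_0$ and have ratio at most $1+\delta$. This proves the first assertion, and the second follows from (G2).
\end{proof}

\subsection{A subcritical red layer}

Both bounds in Theorem~\ref{thm:sub} use the following estimate.

\begin{lemma}\label{lem:tree}
Let $\la_1\le1$, $1\le l\le n^{2/3}$, $0<\vartheta\le1$ and $\mu=\la_1\vartheta$. Put
\[
T(l,\vartheta)=\binom nll^{l-2}(p_1\vartheta)^{l-1}q_1^{\binom l2}\big(1-\vartheta f_1(l)\big)^{n-l}.
\]
Then, uniformly for large $n$,
\[
T(l,\vartheta)=nl^{-5/2}\exp\Big(-(l-1)I(\mu)-\frac{l^2}{2n}(1-\mu)(1-\mu+\la_1)+O(1)\Big).
\]
\end{lemma}

\begin{proof}
By Stirling's formula, the product of the first three factors is $nl^{-5/2}\mu^{l-1}e^{l-l^2/(2n)+O(1)}$. The fourth factor is $e^{-\la_1l^2/(2n)+O(1)}$. Since $\vartheta f_1(l)=\mu l/n-\mu\la_1l^2/(2n^2)+O(1/n)$, the logarithm of the last factor is $-\mu l+(2\mu+\mu\la_1-\mu^2)l^2/(2n)+O(1)$. Multiplying gives the result.
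\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
\emph{Upper bound.} By (G3) there is a sequence $M=o(n^{2/3})$ such that whp every joint component has at most $M$ vertices and contains at most one red cycle. There are $O(k^{k-1/2})$ connected unicyclic graphs on $k$ vertices~\cite{Wright}. So for $k\le M$, the graph $G(k,p_1)$ is connected with at most one cycle with probability $O\big(k^{k-2}p_1^{k-1}q_1^{\binom k2}\big)$.

Argue as for \eqref{eq:first}, with this probability in place of $P_k(p_1)$, and use $P_k(p_i)\le f_i(k)^{k-1}$ for $i\ge2$. The expected number of joint components of size $k$ with at most one red cycle is then $O(T(k,\theta(k)))$. If $\psi(k)>1+\delta$, Lemma~\ref{lem:tree} bounds this by $O(k^{-1}(k^{3/2}/n)^\delta)$. The sum over $k\le M$ is $O((M^{3/2}/n)^\delta)=o(1)$. Hence whp $\psi(L)\le1+\delta$, and so $L\le\kappa(1+\delta)$.

\emph{Lower bound.} Let $k=\kappa(1-\delta)$. We may assume that $k\ge2$. Write $\vartheta=\theta(k)$, $\mu=\la_1\vartheta$ and $\Lambda=\log(n/k^{3/2})$. Since $I(\mu)\ge(1-\mu)^2/2$, we have
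\begin{equation}\label{eq:mu}
(k-1)I(\mu)\le(1-\delta)\Lambda\qquad\text{and}\qquad k(1-\mu)^2\le4\Lambda.
\end{equation}
As $\mu\le\la_1$, the second inequality gives $4\Lambda e^{2\Lambda/3}\ge(1-\la_1)^2n^{2/3}$. Thus $\Lambda\to\infty$ and $k=o(n^{2/3})$. It also gives $k^2(1-\mu)/n\le2\sqrt\Lambda e^{-\Lambda}=o(1)$.

Let $S=\Pi_1(A_1(k))$. By Lemmas~\ref{lem:basic}(b) and \ref{lem:tree}, for $k\le l\le2k$,
\begin{align*}
\Pr[|S|=l-1]&=\binom{n-1}{l-1}\vartheta^{l-1}P_l(p_1)\big(1-\vartheta f_1(l)\big)^{n-l}\\
&\ge\frac lnT(l,\vartheta)=\Omega\big(k^{-3/2}e^{-(l-1)I(\mu)}\big).
\end{align*}
If $k\le\Lambda^2$, put $\mathcal I=\{k\}$. If $k>\Lambda^2$, put $\mathcal I=[(1+\delta/4)k,(1+\delta/2)k]$. In the second case $k\to\infty$ and $q_2^k\le1-\mu\to0$ by \eqref{eq:mu}, so $p_2k\to\infty$. In both cases $(l-1)I(\mu)\le(1-\delta^2)\Lambda$ for $l\in\mathcal I$ and large $n$.

Let $\mathcal E$ be the event that $1+|S|\in\mathcal I$ and $S$ is jointly parking. It implies $J\ge k$. Using the first bound of Lemma~\ref{lem:redfirst} when $k\le\Lambda^2$, and the second otherwise, we get
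\begin{equation}\label{eq:E}
\Pr[\mathcal E]\ge\Lambda^{-O(1)}k^{-1/2}e^{-(1-\delta^2)\Lambda}.
\end{equation}

We next show that on $\mathcal E$ the red component is unlikely to be much larger than $k$. Condition on $S$ and the marks of its vertices, suppose that $\mathcal E$ holds, and let $l=1+|S|$. By Lemma~\ref{lem:basic}(b), the other $n-l$ vertices remain independent, each conditioned on the failure of the event $\{v\in A_1(k),\ \xi_v^1\le l\}$. Let $D$ be the number of them with $\xi_v^1\le l$. By \eqref{eq:mu}, its conditional mean is
\[
(n-l)\frac{(1-\vartheta)f_1(l)}{1-\vartheta f_1(l)}=O\big(k(1-\mu)\big)=O(\sqrt{k\Lambda}).
\]
These $D$ vertices can be appended to $S$ in the red parking order. For the remaining vertices, the shifted marks $\xi_v^1-l$ are independent and geometric, and the parking rule for the shifted marks is the one with $D$ roots. By Lemma~\ref{lem:chain}, given $D$, the number $R-l$ is distributed as the size of the union of the components of $D$ fixed vertices in $G(n-l,p_1)$.

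By (G4), the size of one such component, truncated at $s$, has mean $O(\sqrt s)$. Markov's inequality therefore gives $\Pr[R-l\ge s]=O(\sqrt{k\Lambda/s})$ under our conditioning. Taking $s=k\Lambda^2$, we find that $\Pr[R\le3k\Lambda^2\mid\mathcal E]\to1$.

Let $Y$ be the number of red components that contain a joint component of size at least $k$. By \eqref{eq:E},
\[
\E Y\ge n\,\E\Big[\frac{\one\{J\ge k\}}R\Big]\ge\Lambda^{-O(1)}nk^{-3/2}e^{-(1-\delta^2)\Lambda}=\Lambda^{-O(1)}e^{\delta^2\Lambda}\to\infty.
\]
Two distinct sets can both be counted by $Y$ only if they are disjoint. For disjoint sets of sizes $s$ and $t$, the probability that both are counted is $q_1^{-st}$ times the product of the separate probabilities. The proportion of pairs of these sizes that are disjoint is
\[
\binom{n-s}t\Big/\binom nt\le(1-s/n)^t\le(1-1/n)^{st}\le q_1^{st}.
\]
Hence $\E[Y(Y-1)]\le(\E Y)^2$, and Chebyshev's inequality shows that $Y>0$ whp.
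\end{proof}

\subsection{The corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:const}]
If $\beta=0$, then $\varphi(x)<x$ on $(0,1]$. Together with $nF(l)\le c_1c_2l^2/n$, this shows that every $l\in[n^{1/20},n]$ is deficient. So (a) follows from Lemma~\ref{lem:gap}.

If $\beta>0$, then every $c_i$ exceeds $1$, and Theorem~\ref{thm:super} applies with $m=n$. For $\la_i=c_i+a_in^{-1/2}$ and $l\sim\beta n$, Taylor expansion gives
\[
nF(l)-l=n\big(\varphi(l/n)-l/n\big)+\sqrt n\Big(\beta^2\sum_{i=1}^r\frac{a_i}{e^{c_i\beta}-1}+o(1)\Big).
\]
We insert this into \eqref{eq:normal}, where $\sigma^2\sim\beta(1-\beta)n$.

In (b), all $a_i$ vanish and $\varphi'(\beta)<1$. For $k=\lceil\beta n+y\sqrt n\rceil$, Lemma~\ref{lem:profile}(b) lets us restrict the maximum in $b^*(k)$ to $l\sim\beta n$. Hence $b^*(k)\to\Phi\big(-y(1-\varphi'(\beta))/\sqrt{\beta(1-\beta)}\big)$, as required.

In (c), strict concavity gives $\alpha=\beta$, so $\varphi(x)\le x$ with equality at $\beta$. By Lemma~\ref{lem:profile}(b) and (d), we may restrict the maximum in $b^*(3)$ to $l\sim\beta n$. Up to $o(1)$ it is attained at $l=\lceil\beta n\rceil$, which gives the stated limit for $\Pr[L\ge3]$. The two alternatives for $L$ were established in the proof of Theorem~\ref{thm:super}.
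\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:near}]
Suppose first that $(\la_1-1)n^{1/3}\to\infty$. Then $L\red=(2+o_p(1))m$, and $p_2L\red/\log(1/\eps)\to2/\alpha$ in probability. We showed that $L=(2+o_p(1))m$ if $\alpha<2$, and that $L\le2$ whp if $\alpha>2$. If instead $(\la_1-1)n^{1/3}$ converges, then $\log(1/\eps)\sim\frac13\log n$ and Theorem~\ref{thm:crit} applies.

In the subcritical case let $M=2\eps^{-2}\log(\eps^3n)$, so that $L\red=(1+o_p(1))M$ by (G3). For $k=\Theta(M)$ we have $\log(n/k^{3/2})\sim\log(\eps^3n)$. Assume that $p_2M/\log(1/\eps)\to a\in[0,\infty]$. If $a=1$, then whp neither hypothesis holds.

If $a>1$, fix $x\in(1/a,1)$ and let $k=\lceil xM\rceil$. Then $1-\theta(k)=o(\eps)$, so $\psi(k)\to x$. By Theorem~\ref{thm:sub}, whp $L\ge xM$, and we let $x\to1$.

If $a<1$, then $p_2\to0$. Fix $x\in(1,1/a)$. Uniformly for $\delta M/2\le k\le xM$ we have $1-\theta(k)\ge q_2^k\gg\eps$, and so $\psi(k)\to\infty$. Since whp $L\le L\red\le xM$, Theorem~\ref{thm:sub} gives $L<\delta M/2$ whp.
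\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:end}]
Let $g(y)=yI(\la(1-e^{-y}))$. This function is positive and analytic on $(0,\infty)$, with limits $0$ and $\infty$ at the two ends. We have $\psi(k)=g(ck/\log n)/c+o(1)$ uniformly when $k/\log n$ lies in a compact subset of $(0,\infty)$. Also $\psi(k)\ge(k-1)I(\la)/\log n$ for all $k$. For small fixed $\delta>0$, Theorem~\ref{thm:sub} therefore shows that whp
\[
y_\la((1-2\delta)c)-o(1)\le\frac{cL}{\log n}\le y_\la((1+2\delta)c).
\]
This proves the first assertion.

The function $y_\la$ is continuous exactly when $g$ is strictly increasing, which by analyticity means that $g'\ge0$ everywhere. With $\mu=\la(1-e^{-y})$,
\[
\frac{g'(y)}{1-\mu}=\frac{\log(1/\mu)}{1-\mu}-1-\frac y{e^y-1}.
\]
For fixed $y$ the right side is continuous and strictly decreasing in $\la$. It is positive for every $y$ when $\la\le e^{-2}$, and it vanishes at $y=1$ when $\la=1/(e-1)$. So the values of $\la$ for which $g'$ is somewhere negative form an interval $(\la_\dagger,1)$, with $e^{-2}\le\la_\dagger\le1/(e-1)$.
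\end{proof}

\end{document}
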